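# Travelling waves in continuous optimal velocity models as zeros of one monotone function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda, Kan and Ogawa classified the heteroclinic, homoclinic and periodic travelling waves of a class of viscous traffic models. We give a short, self-contained proof of the whole classification. All closed orbits correspond to zeros of one strictly increasing function, and one inequality gives the sign of that function in every limit needed. The original statement also asserts, without proof, that the parameter of a periodic wave is positive. We show that this is false in general and true for every power-law viscosity.

## 1. Setting and results

In [1], the travelling wave problem for continuous optimal velocity models is reduced to
$$
u_z=w,\qquad w_z=a(u)+g(u)\,\bigl(f'(u)+\mu\bigr)\,w,\qquad u>0, \tag{1}
$$
where
$$
f(u)=\frac{Ku-V(u)-c}{K},\qquad g(u)=\frac{u}{2\tau\kappa(1/u)},\qquad a(u)=\frac{2g(u)f(u)}{u}.
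$$
In the notation of [1], $g=g_2$ and $a=g_1f$. The constant $\tau>0$ is fixed. As in [1], $K\ne0$, $c$ and $\mu$ are independent real parameters, and we assume:

- **(A1)** $V\in C^1[0,\infty)\cap C^2(0,\infty)$. The derivative $V'$ is positive on $(0,\infty)$, tends to $0$ at infinity, and has its maximum at a point $U_M>0$ that is the only zero of $V''$.
- **(A2)** $\kappa\in C^1(0,\infty)$ is positive.

Some statements also use
$$
\int_1^\infty\frac{d\rho}{\rho^3\kappa(\rho)}=\infty,\qquad\text{equivalently}\qquad \int_0^1 g=\infty. \tag{H}
$$

### The shape of $f$

Put $K_0=V'(0)$, $K_M=V'(U_M)$ and $c_0=-V(0)$. Since $f'=1-V'/K$, the function $f$ is increasing if $K<0$ or $K\ge K_M$.

For $0<K<K_M$, we have $f'<0$ on an interval $(u_M,u_m)$ and $f'>0$ outside its closure, and $f(\infty)=\infty$. Here $u_M>0$ exactly when $K>K_0$. Let $c_M$ and $c_m$ be the values of $Ku-V(u)$ at $u_M$ and $u_m$, and set
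$$
\mathcal D=\{0<K<K_M,\ c_m<c<c_M\},\qquad \mathcal D_1=\mathcal D\cap\{c>c_0\},\qquad \mathcal D_2=\mathcal D\cap\{c\le c_0\}.
$$
These are the sets $\mathcal D_1,\mathcal D_2$ of [1]. The shape of $f$ gives
$$
f(s)>0>f(t)\ \text{ for some }0<s<t\iff (K,c)\in\mathcal D. \tag{2}
$$

In $\mathcal D$, the function $f$ has zeros $u_0\in(u_M,u_m)$ and $u_2>u_m$. In $\mathcal D_1$ it has one more positive zero, $u_1<u_M$. In $\mathcal D_2$ it has no other, and we put $u_1=0$. Thus $f>0$ exactly on $(u_1,u_0)\cup(u_2,\infty)$. The zeros are inverse branches of $Ku-V(u)$, so they are continuous in $c$, with $u_1,u_2$ nondecreasing and $u_0$ decreasing.

### The classification

A *back* is an orbit from $(u_1,0)$ to $(u_2,0)$ with $w>0$. A *front* is an orbit from $(u_2,0)$ to $(u_1,0)$ with $w<0$. A *pulse at* $\bar u>0$ is a nonconstant orbit tending to $(\bar u,0)$ as $z\to\pm\infty$. Periodic orbits are nonconstant.

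**Theorem 1.** Assume (A1) and (A2).

**(a)** For $(K,c)\in\mathcal D_1$, a back exists for exactly one value $\mu=\mu_b$, and a front for exactly one value $\mu=\mu_f$.

**(b)** Let $K_0<K<K_M$, and assume $c_m\ge c_0$ or (H). Then there is $c_*\in(\max\{c_0,c_m\},c_M)$ such that $\mu_b-\mu_f$ has the sign of $c-c_*$.

**(c)** Outside $\mathcal D$ there is no pulse and no periodic orbit, for any $\mu$. In $\mathcal D$ there is no pulse at $u_0$, for any $\mu$.

**(d)** In $\mathcal D_1$, a pulse at $u_1$ exists for some $\mu$ if and only if $\mu_b>\mu_f$, and a pulse at $u_2$ if and only if $\mu_b<\mu_f$. In $\mathcal D_2$, under (H), a pulse at $u_2$ exists for some $\mu$. In each case $\mu$ is unique.

**(e)** Let $(K,c)\in\mathcal D_1$, or let $(K,c)\in\mathcal D_2$ and assume (H). Put $J=(u_1,u_0)$ if $(K,c)\in\mathcal D_1$ and $\mu_b\ge\mu_f$, and $J=(u_0,u_2)$ otherwise. For each $s\in J$, the orbit through $(s,0)$ is periodic for exactly one value $\mu=\mu_{per}(s)$. Every periodic orbit arises in this way.

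### Previous work

Theorem 1 is essentially due to Ikeda, Kan and Ogawa [1]. Their condition (C) says that $K_0<K<K_M$ and that $c_m>c_0$ or (H) holds. By (b), their regions $\mathcal D_{1,1}$, $\mathcal D_{1,2}$, $\mathcal D_{1,3}$ are those where $\mu_b-\mu_f$ is positive, negative and zero. So Theorem 1 contains their Theorems 1–3 and Proposition 2, apart from the clause "$\mu_{per}>0$" in their Theorem 3. That clause is settled in Theorem 2 below. Their nonexistence statement for "$\mu\ne\mu_{per}$" is read as in their proof, which is the form given in (e).

The proof in [1] is the only earlier one I know. It uses twelve lemmas. It differentiates stable and unstable manifolds, and their landing points, with respect to parameters. It then treats heteroclinic, homoclinic and periodic orbits by separate shooting arguments, with further estimates for the limits in $c$ and for $u\to0$.

Earlier, Lee, Lee and Kim [2] described the phase portraits numerically. Delgado and Saavedra [3] studied the Kerner–Konhäuser model by local bifurcation theory and numerical continuation.

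### What is new

We prescribe both turning points $p<q$ and solve for $\mu$ separately in the two half-planes. This gives two numbers $M_\pm(p,q,c)$, and an orbit closes exactly when $\Delta=M_+-M_-$ vanishes. The function $\Delta$ increases in all three variables, and one inequality (Lemma 5) replaces all the limiting estimates. Theorem 1 then follows from the intermediate value theorem. We need no invariant manifolds, no derivatives with respect to parameters and no Jordan curve argument.

Some ingredients are classical. The first-order reduction and the comparison by an integrating factor come from the theory of bistable fronts [4]. For fronts with convection, including the splitting at the middle zero, see [5, 6]. Monotonicity in $\mu$ is an instance of Duff's rotation principle [7]. Lemma 1 and the first paragraph of the proof of Lemma 4 follow ideas in [1]. We prove everything we use from these sources.

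The following results are also new. They are proved in Section 5 and are not needed for Theorem 1.

**Theorem 2.**

**(i)** The clause $\mu_{per}>0$ is false in general. For every $V$ satisfying (A1) and every $(K,c)\in\mathcal D_1$, there is a smooth positive $\kappa$ for which $\mu_{per}(s)<0$ for some $s\in J$.

**(ii)** Every periodic orbit and every pulse has $\mu>-1$. If $\kappa(\rho)=\kappa_0\rho^{n}$ with $n\in\mathbb R$, then $\mu>0$.

**(iii)** If $K_0>0$ and (H) fails, then for all $K>K_0$ close to $K_0$ we have $\mu_b>\mu_f$ for every $c\in(c_0,c_M)$. So (H) cannot be dropped from Theorem 1(b).

Part (i) includes the case $c_m>c_0$, where all hypotheses of [1] hold. Part (ii) covers the three viscous models named in [1]: Kühne ($n=0$), Kerner–Konhäuser ($n=-1$) and Lee et al. ($n=-2$).

## 2. Arches

Fix $K$. Call $(p,q,c)$ *admissible* if $(K,c)\in\mathcal D$, $p>0$ and
$$
u_1\le p<u_0<q\le u_2 .
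$$
Then $a>0$ on $(p,u_0)$ and $a<0$ on $(u_0,q)$.

For a sign $\sigma=\pm$, a *$\sigma$-arch over $[p,q]$ with parameter $\mu$* is a function $y\in C[p,q]\cap C^1(p,q)$ with $y(p)=y(q)=0$ and
$$
y>0,\qquad y'=\frac ay+\beta\quad\text{on }(p,q),\qquad\text{where }\beta=\sigma g\,(f'+\mu). \tag{3}
$$
Equation (3) says exactly that the graph $w=\sigma y(u)$ is a piece of an orbit of (1). The vector field is $C^1$, so an end of this piece is approached in infinite time if it is an equilibrium, and is reached in finite time otherwise. In particular, backs and fronts are the $+$arches and $-$arches over $[u_1,u_2]$.

**Lemma 1.** Let $(K,c)\in\mathcal D$ and fix $\mu$. Suppose one nonconstant solution tends to $O=(u_0,0)$ as $z\to+\infty$, and one, possibly the same, tends to $O$ as $z\to-\infty$. Then both wind around $O$ infinitely often as they approach it.

*Proof.* The Jacobian at $O$ has determinant $\omega^2=-a'(u_0)>0$. By hypothesis $O$ is neither a sink nor a source, so the trace is zero. Hence the polar angle $\theta$ of $(\omega(u-u_0),w)$ satisfies $\theta_z=-\omega+o(1)$ near $O$. ∎

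**Lemma 2 (comparison).** Let $(p,q,c)\le(\tilde p,\tilde q,\tilde c)$ componentwise, with both triples admissible. Let $y,\tilde y$ be $\sigma$-arches for them, with parameters $\mu,\tilde\mu$. If $\sigma\mu\ge\sigma\tilde\mu$, then the triples, the parameters and the arches coincide.

*Proof.* We have $\tilde p<\tilde u_0\le u_0<q$. On $(\tilde p,q)$ put
$$
d=y-\tilde y,\qquad E(u)=\exp\int_{\tilde u_0}^u\frac{\tilde a}{y\tilde y}.
$$
The sign of $\tilde a$ gives $0<E\le1$. Since $a$ decreases strictly with $c$ and $f'$ does not depend on $c$, equation (3) gives
$$
(Ed)'=E\left(\frac{a-\tilde a}{y}+\sigma(\mu-\tilde\mu)g\right)\ge0 .
$$
But $d(\tilde p)=y(\tilde p)\ge0$ and $d(q)=-\tilde y(q)\le0$. So the nondecreasing function $Ed$ has a limit $\ge0$ at the left end and a limit $\le0$ at the right end. Thus $d\equiv0$. The displayed identity now gives $c=\tilde c$ and $\mu=\tilde\mu$. Finally, $y(\tilde p)=\tilde y(q)=0$ gives $p=\tilde p$ and $q=\tilde q$. ∎

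**Lemma 3 (existence).** For each admissible triple and each $\sigma$, a $\sigma$-arch exists for exactly one value $\mu=M_\sigma(p,q,c)$, and this arch is unique. The function $\sigma M_\sigma$ is continuous, and strictly increasing for the componentwise order.

*Proof.* Uniqueness and monotonicity follow from Lemma 2. For existence we shoot from both ends to $u_0$.

*Half-arches.* For $e\in\{p,q\}$, consider
$$
Y'=2a+2\beta\sqrt{\max(Y,0)},\qquad Y(e)=0 .
$$
The right side is continuous and sublinear in $Y$. By Peano's theorem there is a solution on the closed interval between $e$ and $u_0$.

Take $e=p$; the case $e=q$ is its mirror image. At any point of $(p,u_0)$ where $Y\le0$, we have $Y'=2a>0$. If $Y(s)\le0$ for some $s\in(p,u_0)$, then $\min_{[p,s]}Y$ would be attained at such a point of $(p,s]$, which is impossible. So $Y>0$ on $(p,u_0)$, and $y_p=\sqrt Y$ solves (3) there. It is unique, because any two such solutions vanish at $p$ and satisfy
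$$
\bigl((y-\tilde y)^2\bigr)'=-\frac{2a}{y\tilde y}(y-\tilde y)^2\le0 .
$$

Uniqueness implies continuous dependence. Indeed, rescale the interval to $[0,1]$. Along a convergent sequence of parameters, the solutions $Y$ are uniformly bounded and uniformly Lipschitz, and every subsequential limit solves the limiting problem. Therefore
$$
F=y_p(u_0)-y_q(u_0)
$$
is continuous in $(\mu,p,q,c)$.

*Matching.* As $\sigma\mu\to+\infty$, we have $\beta\to+\infty$ uniformly on $[p,q]$. Then
$$
y_p(u_0)\ge\int_p^{u_0}\beta\to\infty,\qquad y_q(u_0)^2\le-2\int_{u_0}^q a ,
$$
so $F\to+\infty$. Symmetrically, $F\to-\infty$ as $\sigma\mu\to-\infty$. Hence $F$ has a zero.

At any zero of $F$, the common value $y_p(u_0)=y_q(u_0)$ is positive. Otherwise the two half-arches would be orbits tending to $O$ in opposite time directions within the half-plane $\sigma w>0$, contrary to Lemma 1. So they join to form an arch.

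By Lemma 2 the zero of $F$ is unique. Since $F$ changes sign there and is jointly continuous, the zero depends continuously on $(p,q,c)$. ∎

## 3. The function $\Delta$

On admissible triples define
$$
\Delta=M_+-M_- .
$$
By Lemma 3, $\Delta$ is continuous and strictly increasing. We omit $c$ from the notation when it is fixed.

If $\Delta(p,q)=0$, the two arches over $[p,q]$ have the same parameter. They form a closed invariant curve $\Gamma(p,q)$ that avoids $O$. This curve is:

- a periodic orbit if $p>u_1$ and $q<u_2$;
- the closure of a pulse at $u_1$ if $p=u_1$ and $q<u_2$;
- the closure of a pulse at $u_2$ if $p>u_1$ and $q=u_2$;
- a heteroclinic cycle if $p=u_1$ and $q=u_2$.

There are no other periodic orbits or pulses.

**Lemma 4.** Let $(u,w)$ be a periodic orbit or a pulse, for any $K\neq0$, $c$ and $\mu$. Put $p=\inf u$ and $q=\sup u$. Then $(p,q,c)$ is admissible, $M_+(p,q)=M_-(p,q)=\mu$, and the closure of the orbit is $\Gamma(p,q)$.

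*Proof.* At a zero of $w$ we have $u_{zz}=a(u)\ne0$. So the zeros of $w$ are isolated, and they alternate between minima of $u$, where $f>0$, and maxima, where $f<0$. Integrating (1) over a period, or over $\mathbb R$, gives $\int a(u)\,dz=0$. At least one of $p,q$ is attained. If $q$ is attained, then $f(q)<0$, so $f>0$ somewhere in $[p,q)$. If $p$ is attained, then $f(p)>0$, so $f<0$ somewhere in $(p,q]$. By (2), $(K,c)\in\mathcal D$.

An extreme value that is not attained equals $\bar u$. Hence $f(p)\ge0\ge f(q)$ in all cases, and $u_1\le p<q\le u_2$. So all minima lie in $(u_1,u_0)$ and all maxima in $(u_0,u_2)$.

Cut the orbit at the zeros of $w$.

- For a periodic orbit, every piece runs between a minimum and a maximum, and $p,q$ are attained. By Lemma 1, the same holds for a pulse at $u_0$.
- For a pulse at $u_1$, we have $p=u_1$, and $q$ is attained. There are no maxima near $u_1$, so there are finitely many pieces. The first rises from $u_1$ and the last falls to $u_1$.
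- A pulse at $u_2$ is symmetric.

In every case, each piece is an arch over an admissible interval. Moreover, for each $\sigma$, some $\sigma$-piece lies over an interval $[p,q']$ and some $\sigma$-piece over an interval $[p',q]$. Then
$$
(p,q')\le(p',q),\qquad M_\sigma(p,q')=\mu=M_\sigma(p',q).
$$
Strict monotonicity forces $p'=p$ and $q'=q$. So the orbit contains both arches over $[p,q]$. Since $\Gamma(p,q)$ is invariant, it is the closure of the orbit. ∎

To find the sign of $\Delta$, define for $e\in\{p,q\}$
$$
N(e)=\Bigl(2\int_e^{u_0}a\Bigr)^{1/2}>0,\qquad G(e)=\Bigl|\int_e^{u_0}g\Bigr|,\qquad B(e)=N(e)+2\Omega\, G(e).
$$
Here $\Omega=K_M/K$, which bounds the oscillation of $f'=1-V'/K$.

**Lemma 5 (sign test).** If $N(q)>B(p)$, then $\Delta(p,q)>0$. If $N(p)>B(q)$, then $\Delta(p,q)<0$.

*Proof.* Let $y_\pm$ be the two arches, with coefficients $\beta_\pm=\pm g(f'+M_\pm)$, and put $S=y_++y_-$. When we add their equations, $f'$ cancels:
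$$
S'=a\Bigl(\frac1{y_+}+\frac1{y_-}\Bigr)+g\Delta . \tag{4}
$$
Integrating $y_\pm y_\pm'=a+\beta_\pm y_\pm$ over $[p,q]$ and subtracting gives
$$
\int_p^q g\,\bigl[(f'+M_+)y_++(f'+M_-)y_-\bigr]=0. \tag{5}
$$

Suppose $\Delta\le0$. By (5), $\int g(f'+M_+)S\le0\le\int g(f'+M_-)S$. So $f'+M_+\le0$ somewhere and $f'+M_-\ge0$ somewhere. Hence $\beta_\pm\le\Omega g$ everywhere.

Let $m$ be the maximum of either arch on $[p,u_0]$. Integrating $yy'=a+\beta y$ from $p$ gives $m^2\le N(p)^2+2\Omega G(p)\,m$, so $m\le B(p)$. On $(u_0,q)$ we have $a<0$, so (4) and $1/y_++1/y_-\ge4/S$ give $(S^2)'\le8a$. Thus
$$
S\le2B(p)\ \text{ on }[p,u_0],\qquad S(u)^2\ge8\int_q^u a\ \text{ on }[u_0,q]. \tag{6}
$$
At $u=u_0$ this reads $2N(q)\le S(u_0)\le 2B(p)$, which proves the first assertion.

If $\Delta\ge0$, then (5) gives $\beta_\pm\ge-\Omega g$ instead. The same argument with the two ends exchanged gives
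$$
S\le2B(q)\ \text{ on }[u_0,q],\qquad S(u)^2\ge8\int_p^u a\ \text{ on }[p,u_0], \tag{7}
$$
and so $N(p)\le B(q)$. ∎

## 4. Proof of Theorem 1

Hypothesis (H) enters only as follows. For $(K,c)\in\mathcal D_2$, either $f(0)>0$ or $f(0)=0<f'(0)$. So $a/g=2f/u$ has a positive lower bound near $0$, and (H) gives
$$
\int_0^{u_0}a=\infty . \tag{8}
$$

**(a)** This is Lemma 3, with $\mu_b=M_+(u_1,u_2)$ and $\mu_f=M_-(u_1,u_2)$.

**(b)** The difference $\mu_b-\mu_f=\Delta(u_1(c),u_2(c),c)$ is continuous and strictly increasing in $c$. It suffices to show that it takes both signs. Since $a$ decreases with $c$, the formulas
$$
N(u_1)^2=2\int_0^{u_m}\max(a,0),\qquad N(u_2)^2=2\int_{u_M}^\infty\max(-a,0)
$$
show that $N(u_1)$ decreases and $N(u_2)$ increases with $c$. Now apply Lemma 5.

- As $c\uparrow c_M$, both $u_1$ and $u_0$ tend to $u_M>0$. So $B(u_1)\to0$, and eventually $\Delta>0$.
- If $c_m\ge c_0$, let $c\downarrow c_m$. Both $u_0$ and $u_2$ tend to $u_m$. So $B(u_2)\to0$, and eventually $\Delta<0$.
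- If $c_m<c_0$, let $c\downarrow c_0$. Then $B(u_2)$ stays bounded, while $N(u_1)\to\infty$ by monotone convergence and (8) at $c=c_0$. So eventually $\Delta<0$.

**(c)** This follows from Lemma 4, since $\Gamma(p,q)$ avoids $O$.

**(d) and (e).** By Lemma 4 and the list before it, we only have to locate the zeros of $\Delta$ for fixed $c$. Since $B(e)\to0$ as $e\to u_0$, Lemma 5 shows that $\Delta(p,\cdot)$ is negative near $u_0$ and that $\Delta(\cdot,q)$ is positive near $u_0$. In $\mathcal D_2$, (8) gives $N(p)\to\infty$ as $p\downarrow0$, so $\Delta(\cdot,q)$ is negative near $0$. Continuity and strict monotonicity now give two statements.

1. $\Delta(p,\cdot)$ has a zero in $(u_0,u_2)$ if and only if $\Delta(p,u_2)>0$.
2. In $\mathcal D_1$, $\Delta(\cdot,q)$ has a zero in $(u_1,u_0)$ if and only if $\Delta(u_1,q)<0$. In $\mathcal D_2$, under (H), it always has one.

In each case the zero is unique, so it determines both $\mu$ and the orbit.

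Taking $p=u_1$ in statement 1 and $q=u_2$ in statement 2 proves (d).

For (e), if $J=(u_1,u_0)$, apply statement 1 with $p=s$, using $\Delta(s,u_2)>\mu_b-\mu_f\ge0$. If $J=(u_0,u_2)$, apply statement 2 with $q=s$, using $\Delta(u_1,s)<\mu_b-\mu_f<0$ in $\mathcal D_1$. By Lemma 4, every periodic orbit meets $J\times\{0\}$. ∎

**Remark.** In $\mathcal D_2$ we used only (8), which is weaker than (H). For the Kerner–Konhäuser viscosity $\kappa=\kappa_0/\rho$, the function $g$ is constant and (H) fails. But (8) holds whenever $c<c_0$, so (d) and (e) hold there too.

## 5. Proof of Theorem 2

On any curve $\Gamma(p,q)$, identity (5) becomes
$$
\mu\int_p^q gS=-\int_p^q gf'S. \tag{9}
$$

**(i)** Fix $u_1<s_1<r_1<u_M$ and $u_m<r_2<s_2<u_2$. For $0<\varepsilon<1$, choose a smooth $g$ with $0<g\le1$, with $g=1$ outside $(r_1,r_2)$, and with $g=\varepsilon$ on $[u_M,u_m]$. It corresponds to $\kappa(\rho)=1/(2\tau\rho\,g(1/\rho))$.

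One of the two points $s_i$ lies in $J$. Theorem 1(e) gives a periodic orbit $\Gamma(p,q)$ with $s_i$ as an endpoint. Since $\Delta=0$, both (6) and (7) hold.

As $g\le1$, they give $S\le C$ with $C$ independent of $\varepsilon$. They also give $S(u)^2\ge8\int_{s_i}^u a$ between $s_i$ and $r_i$. On that interval $g=1$, $f'>0$, and $a$ does not depend on $\varepsilon$. So it contributes at least some $\eta>0$ to $\int gf'S$, with $\eta$ independent of $\varepsilon$ and $i$. Since $f'\ge0$ outside $[u_M,u_m]$,
$$
\int_p^q gf'S\ \ge\ \eta-\varepsilon C\int_{u_M}^{u_m}|f'|\ >\ 0
$$
for small $\varepsilon$. By (9), $\mu_{per}(s_i)<0$.

**(ii)** Since $f'<1$, (9) gives $\mu>-1$.

Let $\kappa=\kappa_0\rho^n$ and $\gamma=(n+1)/2$. Then $g$ is a multiple of $u^{2\gamma}$, so $g'f=\gamma a$. Use the Liénard-type variables
$$
\Psi=w-gf,\qquad \Theta=1-\gamma\Psi,\qquad P=agf=2g^2f^2/u\ge0 .
$$
From (1),
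$$
\Psi_z=a(1-\gamma w)+\mu gw=a\Theta-\gamma P+\mu gw. \tag{10}
$$

Suppose a curve $\Gamma(p,q)$ has $\mu\le0$. We first show that $\Theta>0$ on it. This is clear if $\gamma=0$. Otherwise, consider the arch on which $\gamma w>0$. It starts at $(p,0)$ if $\gamma>0$ and at $(q,0)$ if $\gamma<0$. In both cases $\Theta=1+\gamma gf\ge1$ at its starting point. Along it,
$$
\Theta_z=-\gamma a\Theta+\gamma^2P-\mu g\gamma w\ge-\gamma a\Theta .
$$
So $\Theta>0$ on this arch. The same holds at its terminal point, which is either reached in finite time or is an equilibrium, where $\Theta=1$. At equal values of $u$, $\Theta$ is larger on the other arch. Hence $\Theta>0$ on $\Gamma(p,q)$.

Multiply (10) by $\Psi/\Theta$, and use $a\Psi=aw-P$ and $\Theta+\gamma\Psi=1$:
$$
\frac{\Psi\,\Psi_z}{1-\gamma\Psi}-a(u)u_z=-\frac P\Theta+\mu\,g\,\frac{\Psi}{\Theta}\,u_z .
$$
The left side is an exact derivative. Integrate around $\Gamma(p,q)$, writing $\Psi_\pm,\Theta_\pm$ for the values on the two arches:
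$$
0<\oint\frac P\Theta\,dz=\mu\int_p^q g\Bigl(\frac{\Psi_+}{\Theta_+}-\frac{\Psi_-}{\Theta_-}\Bigr)du=\mu\int_p^q\frac{gS}{\Theta_+\Theta_-}\,du\le0 .
$$
This contradiction proves $\mu>0$.

**(iii)** For $c>c_0$ we have
$$
f(u)<f_K(u):=u-\frac{V(u)-V(0)}{K}\le u .
$$
As $K\downarrow K_0$, the function $f_K$ converges uniformly on $[0,U_M]$ to $f_{K_0}$, which is negative on $(0,U_M]$. So for each $r\in(0,U_M)$ and all $K$ close to $K_0$, the function $f$ has a negative upper bound on $[r,U_M]$ that is independent of $K$ and $c$. Since $u_1<U_M$, this interval lies in $(u_0,u_2)$.

Hence, uniformly in $c$, we have $u_0\to0$ while $N(u_2)$ stays bounded away from zero. On the other hand $a\le2g$, $\int_0^1g<\infty$ and $\Omega\le K_M/K_0$, so $B(u_1)\to0$ uniformly in $c$. Lemma 5 gives $\mu_b>\mu_f$. ∎
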